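\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{para}[1]{\par\medskip\noindent\textbf{#1}\ }{\par\medskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Nef}{\overline{\mathcal A}}
\title{Short proofs for Calabi--Yau threefolds of quotient type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso and Sakurai classified the Calabi--Yau threefolds that are \'etale quotients of abelian threefolds, and went on to show that every Calabi--Yau threefold has finitely many $c_2$-contractions up to isomorphism. We give short, mutually independent proofs of both theorems. In Section 1 we obtain the classification from a trace identity and one averaging lemma, with no list of groups or representations. In Section 2 we treat contractions of finite quotients of abelian varieties and K3 surfaces. In Section 3 we observe that an elliptic $c_2$-contraction is a bundle with finite structure group away from finitely many points of its base. In Section 4 we deduce the finiteness theorem without classifying $c_2$-contractions.
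\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Calabi--Yau threefold} is here a complex projective threefold $X$ with $\Q$-factorial terminal singularities, $K_X\sim0$ and $h^1(\cO_X)=0$. For a Cartier divisor $D$, the number $(c_2(X).D)$ is computed on a resolution. It is non-negative when $D$ is nef \cite{Mi}. One says that $X$ is \emph{of Type A} if it is the quotient of an abelian threefold by a finite group acting freely. These are exactly the Calabi--Yau threefolds with $c_2(X)=0$ \cite{SBW}.

The paper \cite{OS} of Oguiso and Sakurai opens with a classification theorem and ends with a finiteness theorem. Either may be regarded as its main theorem, so we prove both in full. The first is the following.

\begin{stmt}{Theorem (0.1) (\cite[Theorem (0.1)]{OS})}
For a Calabi--Yau threefold $X$ of Type A, the following hold.
\begin{enumerate}
\item[(I)] One can write $X=A/G$, with $G=\langle a,b\rangle$ acting freely on an abelian threefold $A$, so that in suitable coordinates the Lie part of $b$ is $b_0=\diag(-1,1,-1)$ and either
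\begin{enumerate}
\item[(1)] $G\simeq C_2^{\oplus2}$ and $a_0=\diag(1,-1,-1)$, or
\item[(2)] $G=\langle a,b\mid a^4=b^2=1,\ bab=a^{-1}\rangle\simeq D_8$ and
$a_0=\left(\begin{smallmatrix}1&0&0\\0&0&-1\\0&1&0\end{smallmatrix}\right)$.
\end{enumerate}
\item[(II)] The numbers $\rho(X)$ and $h^1(T_X)$ both equal $3$ in case (1), and both equal $2$ in case (2).
\item[(III)] Each of the two cases is realised.
\item[(IV)] The nef cone $\Nef(X)$ is rational and simplicial, all nef $\Q$-divisors are semi-ample, and the number of contractions of $X$ is finite.
\end{enumerate}
\end{stmt}

The substance is in (I). The proof in \cite{OS} bounds $|G|$ by the Burnside--Hall theorem, and then examines the groups of order at most $12$, their representations, and the fifteen groups of order $24$. One can also extract (I) from the larger classification of free actions on three-dimensional tori \cite{UY,DHS,CD}. Our proof, in Section 1, applies one lemma twice. The lemma writes down a fixed point as a weighted average of two finite sets of points. Its first application gives an invariant line, which forces $G$ to be dihedral. The second removes the elements of order $3$.

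Several ideas here have earlier sources. The trace identity is Blichfeldt's \cite{Bl}. The averaging lemma is an explicit transfer argument. Its two applications are elementary instances of results on flat manifolds: the reducibility theorems of Hiss--Szczepa\'nski and Lutowski \cite{HSz,Lu}, and the criterion of Hiller--Sah \cite{HSa}. We use none of these results. The description of the nef cone by invariant forms is standard (cf.\ \cite{MQ}), and the example for (III) is that of \cite[(2.18)]{OS} and \cite{CD}.

For the second theorem, call a contraction $\varphi:X\to W$ a \emph{$c_2$-contraction} if $(c_2(X).\varphi^*H)=0$ for an ample divisor $H$ on $W$. By the non-negativity above, this then holds for every ample $H$.

\begin{stmt}{Theorem (0.2) (\cite[Theorem (0.4)]{OS})}
The $c_2$-contractions of any Calabi--Yau threefold $X$ fall into finitely many isomorphism classes. In particular, $\Aut(X)$ has finitely many orbits on the fibrations $X\to\mathbb P^1$ in abelian surfaces.
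\end{stmt}

We keep the outline of \cite[Section 4]{OS}: pass to the maximal $c_2$-contraction $X\to W$, study the contractions of $W$, and lift automorphisms of $W$ with the help of Kawamata's finiteness of minimal models. In \cite{OS} this is done case by case, from a classification of $c_2$-contractions. That classification uses (0.1), several earlier papers of Oguiso, a log minimal model program and minimal splitting coverings. More recently Xu \cite{Xu} proved finiteness, up to automorphisms, of all fibre space structures. He obtains the lifting from boundedness theorems for elliptic Calabi--Yau threefolds.

Our lifting argument needs neither classification nor boundedness. An elliptic $c_2$-contraction is determined birationally over $W$ by a homomorphism from $\pi_1(W_{\rm reg})$ to a fixed finite group, and there are finitely many such homomorphisms.

The finiteness needed on $W$ is Proposition (2.1). It is known, by \cite[Section 1]{OS} for K3 surfaces and by \cite{Ga} in general, but we prove it so as not to rely on these works. We follow Sterk \cite{St}, and the projection from Hodge isometries to automorphisms takes the place of the equivariant reflection group of \cite{OS}.

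Beyond textbook material, the proof of (0.1) quotes nothing, and the proof of (0.2) quotes the theorems stated in (2.2), (2.3), (3.1) and (4.1). All of these predate \cite{OS}, and all but (2.2) are also used there. The list of $c_2$-contractions in \cite{OS}, and its results on threefolds of Type K, are neither used nor reproved.

\subsection*{Notation, Terminology and Convention}

\begin{para}{(0.3)}
An automorphism of an abelian variety $A=V/\Lambda$ need not fix the origin. We write $g(x)=g_0x+g(0)$ and call $g_0$ the \emph{Lie part} of $g$. A \emph{normal K3 surface} is a normal projective surface whose minimal resolution is a K3 surface. The groups $C_n$ and $D_{2n}$ are cyclic of order $n$ and dihedral of order $2n$.
\end{para}

\begin{para}{(0.4)}
A \emph{contraction} is a surjective morphism with connected fibres between normal projective varieties. It is \emph{defined by} the pull-back of any ample class. We identify contractions that differ by an isomorphism of the targets. By the rigidity lemma, one contraction factors through another as soon as it contracts all curves that the other does. In particular, a contraction is determined by the curves it contracts. Two contractions of $Y$ are \emph{isomorphic} if they lie in one $\Aut(Y)$-orbit.
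\end{para}

\begin{para}{(0.5)}
The classes in a cone spanned by finitely many nef classes $v_i$ define only finitely many contractions. Indeed, the curves orthogonal to $\sum t_iv_i$, with $t_i\ge0$, depend only on the set $\{i\mid t_i>0\}$.
\end{para}

\section{Calabi--Yau threefolds of Type A}

This section proves Theorem (0.1). We begin with the averaging lemma.

\begin{stmt}{Lemma (1.1)}
Let $g$ be an automorphism of order $n$ of an abelian variety $A$. Let $h_1,\dots,h_k$ be a list of automorphisms, repetitions allowed, which conjugation by $g$ permutes, and put $f(x)=\sum_ih_i(x)$. If $k$ is prime to $n$ and $f(g(x))=f(x)$ for some $x\in A$, then $g$ has a fixed point.
\end{stmt}

\begin{proof}
Choose integers $u,v$ with $uk+vn=1$, and set
\[
y=u\sum_{i=1}^kh_i(x)+v\sum_{j=1}^ng^j(x).
\]
The weights add up to $1$, so the affine map $g$ can be applied term by term. This turns the first sum into $f(g(x))=f(x)$ and permutes the terms of the second. Hence $g(y)=y$.
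\end{proof}

\begin{proof}[Proof of (0.1)(I)]
Write $X=A/G$ with $A=V/\Lambda$. After dividing $A$ by the translations in $G$, we may assume that $g\mapsto g_0$ is faithful. Since $K_X\sim0$ and $h^1(\cO_X)=0$, we have $\det g_0=1$ and $V^G=0$. Each $g_0$ has the eigenvalue $1$, for otherwise $g_0-1$ is surjective on $A$ and $g$ has a fixed point. Thus
\begin{equation}\tag{$*$}
\text{the eigenvalues of $g_0$ are $1,\lambda,\bar\lambda$, where $\lambda$ has the same order as $g$.}
\end{equation}
The character $\chi$ of $V$ is therefore real, and $2\chi(g)$ is the trace of $g_0$ on $\Lambda$. So the algebraic integer $\chi(g)=1+\lambda+\bar\lambda$ is one of $3,2,1,0,-1$, and $g$ has order $1,6,4,3,2$ respectively. Hence
\[
\sum_{g\in G}(\chi(g)+1)\,\chi(g)\,(\chi(g)-1)(\chi(g)-2)=24.
\]
Each sum $\sum_g\chi(g)^k=|G|\dim(V^{\otimes k})^G$ is a multiple of $|G|$, so $|G|$ divides $24$.

\begin{stmt}{Claim (1.2)}
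There is a $G$-stable decomposition $V=L\oplus P$ with $\dim L=1$.
\end{stmt}

Suppose that $V$ is irreducible. As $\sum_g\chi(g)=0$, there is a conjugacy class $\Omega$ on which $\chi=-1$. By Schur's lemma, $\sum_{s\in\Omega}s_0$ is a scalar $-m$. Taking traces gives $|\Omega|=3m$, and $m$ is an integer because the sum preserves $\Lambda$. Since $|\Omega|$ divides $|G|$, we see that $m$ divides $8$ and that $G$ contains an element $g$ of order $3$. Apply (1.1) to $g$ and the list consisting of $\Omega$ and $m$ copies of the identity. Here $k=4m$ is prime to $3$, and $f$ is constant because its linear part is zero. So $g$ has a fixed point, a contradiction.

\begin{stmt}{Claim (1.3)}
$G=\langle a,b\mid a^n=b^2=1,\ bab=a^{-1}\rangle$ with $n=2$ or $4$, where $a$ acts on $L$ by $1$ and $b$ by $-1$.
\end{stmt}

Let $\psi\ne1$ be the character of $L$. If $\psi$ were not real, then $\bar\psi$ would also occur in $\chi$, and $\det=1$ would give $\chi=\psi+\bar\psi+1$, contrary to $V^G=0$. So $N=\Ker\psi$ has index $2$. Every element outside $N$ has the eigenvalue $-1$, and is an involution by $(*)$. Fix one such element $b$. For $h\in N$, the relation $(bh)^2=1$ reads $bhb=h^{-1}$. Inversion is thus an automorphism of $N$, and $N$ is commutative. It acts faithfully by matrices $\diag(1,\lambda,\bar\lambda)$, so $N=\langle a\rangle$ is cyclic. Its order $n$ is not $1$, since $V^b\ne0$. Hence $n\in\{2,3,4,6\}$.

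Suppose that some $r\in N$ has order $3$, and apply (1.1) to $b$ and the list $1,r,r^2$. The endomorphism $\nu=1+r_0+r_0^2$ is three times the projection onto $L$, so $\nu b_0=-\nu$ and
\[
f(b(x))-f(x)=\nu\bigl(b(0)-2x\bigr).
\]
This vanishes when $2x=b(0)$. So $b$ has a fixed point, a contradiction. This proves (1.3).

\smallskip
It remains to choose coordinates. Let $e_1$ span $L$. On $P$ the eigenvalues of $b_0$ are $1,-1$; let $e_2\in P$ be a non-zero fixed vector. If $n=2$, then $a_0=-1$ on $P$, and we take for $e_3$ a $(-1)$-eigenvector of $b_0$ in $P$. If $n=4$, then $a_0^2=-1$ on $P$, and $e_3=a_0e_2$ satisfies $a_0e_3=-e_2$ and $b_0e_3=a_0^{-1}e_2=-e_3$. These bases give the stated matrices.
\end{proof}

\begin{proof}[Proof of (0.1)(II)]
By (I), $V=V_1\oplus\dots\oplus V_\ell$ with the $V_i$ irreducible and pairwise non-isomorphic. They are the three axes in case (1), and $L,P$ in case (2). By Serre duality $h^2(\cO_X)=h^1(\cO_X)=0$. So $\Pic(X)_\Q=H^2(X,\Q)$, and $\Pic(X)_\R=H^{1,1}(A,\R)^G$ is the space of invariant Hermitian forms on $V$. By Schur's lemma it has a basis $H_1,\dots,H_\ell$, where $H_i$ is pulled back from a positive definite form on $V_i$. Thus $\rho(X)=\ell$. Since $\overline V\simeq V$, the space $H^1(T_X)=(V\otimes\overline V^{\,*})^G$ also has dimension $\ell$.
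\end{proof}

\begin{proof}[Proof of (0.1)(III)]
On an elliptic curve $E$, take a point $\epsilon$ of order $4$ and distinct points $\alpha,\beta$ of order $2$. Put $\tau=(0,\alpha+\beta,\alpha+\beta)\in E^3$ and
\[
a(z)=(z_1+\epsilon,\,-z_3,\,z_2),\qquad b(z)=(-z_1,\,z_2+\alpha,\,-z_3+\beta).
\]
Then $ab(z)=(\epsilon-z_1,\,z_3+\beta,\,z_2+\alpha)$, and we have $a^4=b^2=1$ and $(ab)^2(z)=z+\tau$. The Lie parts fix $\tau$, so $a$ and $b$ generate a group $D_8$ of automorphisms of $A=E^3/\langle\tau\rangle$.

Every non-trivial element of $D_8$ has a power conjugate to $a^2$, $b$ or $ab$. For these three elements $g$, the difference $g(z)-z$ is never $0$ or $\tau$. For $a^2$ its first coordinate is $2\epsilon$, for $b$ its second coordinate is $\alpha$, and for $ab$ its last two coordinates add up to $\alpha+\beta$. So the action is free. For both $\langle a^2,b\rangle$ and $\langle a,b\rangle$, the Lie parts have determinant $1$ and no common non-zero fixed vector. The quotients are therefore Calabi--Yau threefolds, and they realise (1) and (2).
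\end{proof}

\begin{proof}[Proof of (0.1)(IV)]
A class on $X$ is nef exactly when its pull-back to $A$ is nef, that is, when its Hermitian form is semi-positive. So $\Nef(X)=\sum_i\R_{\ge0}H_i$. Twice the projection onto $V_i$ is an endomorphism $p_i$ of $A$. These endomorphisms are $1+a_0$, $1+b_0$, $1+a_0b_0$ in case (1), and $1\pm a_0^2$ in case (2). The group $G$ acts on $A_i=A/\Ker p_i$. Let $F_i$ be the pull-back of a very ample divisor under $X\to A_i/G$. It is base point free, and its class is a positive multiple of $H_i$. Hence the cone is rational and simplicial, and each nef $\Q$-divisor is $\Q$-linearly equivalent to a non-negative rational combination of the $F_i$. Such a divisor is semi-ample. The last assertion follows from (0.5).
\end{proof}

\section{Contractions of finite quotients of abelian varieties and K3 surfaces}

The aim of this section is the following.

\begin{stmt}{Proposition (2.1)}
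Let $W=T/G$, where $T$ is an abelian variety or a normal K3 surface and $G\subset\Aut(T)$ is finite. Then $W$ has finitely many contractions up to isomorphism.
\end{stmt}

For abelian varieties we use an arithmetic theorem of Lenstra, Oort and Zarhin, in the way they use it when $G$ is trivial.

\begin{stmt}{Theorem (2.2) (\cite{LOZ})}
If $R$ is an order in a finite-dimensional semisimple $\Q$-algebra, then $R^\times$, acting by left multiplication, has finitely many orbits on the right ideals of $R_\Q$.
\end{stmt}

\begin{proof}[Proof of (2.1) for abelian varieties]
Put $n=|G|$ and choose $x\in T$ with $nx=\sum_{h\in G}h(0)$. Then $n\,g(x)=\sum_hgh(0)=nx$ for all $g\in G$. Taking $x$ as the origin, we may assume that every $g(0)$ is an $n$-torsion point.

Let $R$ be the ring of endomorphisms of $T$ that commute with all $g_0$. The algebra $R_\Q$ is semisimple, being stable under the positive Rosati involution of a $G$-invariant polarisation. The units of $R$ that fix all $n$-torsion points form a subgroup $Q$ of finite index in $R^\times$. They commute with $G$, so $Q$ acts on $W$.

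A contraction $\psi$ of $W$ induces, by Stein factorisation, a contraction of $T$ which determines $\psi$. It is defined by a $G$-invariant class. So it has the form $T\to T/B$, where the abelian subvariety $B$ is tangent to the kernel of the corresponding Hermitian form and is stable under all $g_0$. By Poincar\'e's reducibility theorem there is a projector onto $B$ in $\operatorname{End}(T)_\Q$, and averaging over $G$ puts it in $R_\Q$. Hence $B$ is determined by the right ideal $I_B\subset R_\Q$ of elements with image in $B$. Since $I_{uB}=uI_B$ for $u\in R^\times$, Theorem (2.2) shows that $Q$ has finitely many orbits on the contractions of $W$.
\end{proof}

For a projective K3 surface $S$, let $\mathcal C\subset\NS(S)_\R$ be the closed positive cone and $\mathcal W$ the group generated by the reflections in $(-2)$-classes. A \emph{wall} is the hyperplane orthogonal to a $(-2)$-class, and a \emph{chamber} is a $\mathcal W$-translate of $\Nef(S)$. We recall the Torelli theorem, the chamber structure, and reduction theory.

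\begin{stmt}{Theorem (2.3) (\cite[Chapters 7, 8, 15]{Hu}, \cite[Chapter II]{AMRT})}
\begin{enumerate}
\item The group of Hodge isometries of $H^2(S,\Z)$ preserving $\mathcal C$ is $\mathcal W\rtimes\Aut(S)$.
\item The $\mathcal W$-orbit of a rational point of $\mathcal C$ contains exactly one nef class. Each chamber is cut out of $\mathcal C$ by walls, and finitely many walls separate any two chambers.
\item Let $M$ be a lattice of signature $(1,m)$, and let $\Gamma$ have finite index in the group of isometries preserving its closed positive cone. Then that cone contains a rational polyhedral cone whose $\Gamma$-translates cover all its rational points.
\end{enumerate}
\end{stmt}

\begin{proof}[Proof of (2.1) for normal K3 surfaces]
The group $G$ acts on the minimal resolution $S$ of $T$. Let $Q$ be its centraliser in $\Aut(S)$. The lattice $M=\NS(S)^G$ is primitive and contains an ample class. Let $\Gamma$ be the group of isometries of $M$ that preserve the positive cone and act trivially on $M^*/M$. Each $\gamma\in\Gamma$ extends, by the identity on $M^\perp$, to a Hodge isometry of $H^2(S,\Z)$ commuting with $G$. Let $f_\gamma$ be its image under the projection $\mathcal W\rtimes\Aut(S)\to\Aut(S)$. This projection is a homomorphism and is the identity on $G$, so $f_\gamma\in Q$.

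Take a cone $\Pi\subset M_\R$ as in (2.3)(3). By (2.3)(2), each of its finitely many generators lies in a chamber, so only finitely many walls strictly separate two generators. These walls cut $\Pi$ into finitely many rational polyhedral cones $\Pi_j$. No wall crosses $\Pi_j$, so $\Pi_j$ lies in a chamber $w_j\Nef(S)$.

Let $h\in M$ be nef, and choose $\gamma$ and $j$ with $\gamma h\in\Pi_j$. The classes $f_\gamma h$ and $w_j^{-1}\gamma h$ are nef and lie in one $\mathcal W$-orbit, so they are equal. Thus $Q$ moves $h$ into one of the cones $w_j^{-1}\Pi_j\subset\Nef(S)$. By (0.5), the contractions of $S$ defined by classes in $M$ form finitely many $Q$-orbits.

We descend to $W$ as in \cite[(1.10)]{OS}. Consider pairs $(\pi,\Sigma)$, where $\pi$ is a non-constant contraction defined by a class in $M$, and $\Sigma$ is a set of $(-2)$-curves contracted by $\pi$. Each $\pi$ contracts only finitely many $(-2)$-curves, so these pairs also form finitely many $Q$-orbits. A non-constant contraction of $W$ is determined by the pair $(\pi,\Sigma_0)$, where $\pi$ is the induced contraction of $S$ and $\Sigma_0$ is the set of exceptional curves of $S\to T$. An element of $Q$ relating two such pairs preserves $\Sigma_0$, so it descends to $T$ and to $W$.
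\end{proof}

\section{The structure of $c_2$-contractions}

We use two general theorems, due to Shepherd-Barron--Wilson and to Nakayama.

\begin{stmt}{Theorem (3.1)}
\begin{enumerate}
\item {\rm(\cite{SBW}; see also \cite{GK}.)} Let $W$ be a projective threefold with canonical singularities and $K_W\equiv0$. Let $\nu:\widetilde W\to W$ be a resolution that is crepant outside finitely many points of $W$. If $(c_2(\widetilde W).\nu^*H)=0$ for all ample $H$, then $W$ is the quotient of an abelian threefold by a finite group.
\item {\rm(\cite[(0.4)]{Nk}.)} If a Calabi--Yau threefold has a contraction onto a surface $W$, then there is an effective $\Q$-divisor $\Delta$ such that $(W,\Delta)$ is klt and $K_W+\Delta\sim_\Q0$.
\end{enumerate}
\end{stmt}

The next lemma goes back to Oguiso's study of fibre spaces \cite{Og}. We include a proof.

\begin{stmt}{Lemma (3.2)}
Let $\varphi:X\to W$ be a $c_2$-contraction onto a surface. Then $W$ is klt with $K_W\sim_\Q0$. Over an open set $W^\circ\subset W_{\rm reg}$ with finite complement, $\varphi$ is smooth and all its fibres are isomorphic to one elliptic curve $E$.
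\end{stmt}

\begin{proof}
Let $C\subset W$ be a general very ample curve and put $Y=\varphi^{-1}(C)$. Since $X$ and $W$ have isolated singularities, $Y$ and $C$ are smooth, connected, and contained in the smooth loci. By adjunction $K_Y=\varphi^*(C|_C)$, so $Y\to C$ is a relatively minimal elliptic surface. The normal bundle sequence gives
\[
0=(c_2(X).Y)=c_2(Y)-(Y^3)=c_2(Y).
\]
By Kodaira's list of fibres, every fibre is therefore a multiple $m\Theta$ of a smooth elliptic curve. The bundle $\cO_\Theta(\Theta)$ has order exactly $m$ \cite[III, (8.3)]{BPV}. It is trivial by adjunction, since $K_Y|_\Theta$ and $K_\Theta$ are trivial. So $Y\to C$ is smooth, and hence $\varphi$ is smooth along $Y$.

The points of $W$ that are singular, or over which $\varphi$ is not smooth, form a closed set. It misses the ample curve $C$, so it is finite. On its complement $W^\circ$ the $j$-invariant of the fibres is a regular function. This function extends to the normal projective surface $W$ and is therefore constant.

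Finally, $\chi(\cO_Y)=0$ by Noether's formula, so the canonical bundle formula \cite[V, \S12]{BPV} gives $K_Y\equiv\varphi^*K_C$. Thus $\deg K_C=(C^2)$, that is, $(K_W.C)=0$. In (3.1)(2) we get $(\Delta.C)=0$, and so $\Delta=0$.
\end{proof}

\begin{stmt}{Corollary (3.3)}
If $\varphi:X\to W$ is a $c_2$-contraction with $\dim W\ge2$, then $W$ is a finite quotient of an abelian variety or of a normal K3 surface.
\end{stmt}

\begin{proof}
If $\dim W=3$, then $K_W\sim0$ and $\varphi$ is crepant. So $W$ is canonical, and (3.1)(1) applies to a resolution of the isolated singularities of $X$. If $\dim W=2$, then by (3.2) the cyclic index one cover $T$ of $W$ has $K_T\sim0$ and at worst Du Val singularities. So $T$ is an abelian surface or a normal K3 surface.
\end{proof}

A polarisation now makes the structure group finite. This device is standard (cf.\ \cite{KL}).

\begin{stmt}{Lemma (3.4)}
In the situation of (3.2), there are a finite group $F\subset\Aut(E)$ and an \'etale $F$-torsor $U\to W^\circ$ such that $\varphi^{-1}(W^\circ)\simeq(U\times E)/F$ over $W^\circ$.
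\end{stmt}

\begin{proof}
As $j$ is constant, the family is \'etale locally trivial over $W^\circ$. So the isomorphisms from $E$ to its fibres form an $\Aut(E)$-torsor $I\to W^\circ$. Take an ample line bundle on $X$, of degree $d>0$ on the fibres. Pulling it back along these isomorphisms defines an equivariant morphism $I\to\Pic^d(E)$. The group $\Aut(E)$ acts transitively on $\Pic^d(E)$, and the stabiliser $F$ of a point is finite. The fibre $U\subset I$ over that point is thus an $F$-torsor over $W^\circ$. The evaluation map $U\times E\to\varphi^{-1}(W^\circ)$ is the quotient by $F$.
\end{proof}

\section{Lifting of automorphisms and finiteness of $c_2$-contractions}

The last input is Kawamata's finiteness of relative minimal models, whose birational case is due to Kawamata and Matsuki. We need the following special case.

\begin{stmt}{Theorem (4.1) (\cite[Theorems 2.5 and 3.6]{Kaw})}
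Let $\varphi:X\to W$ be a contraction of a Calabi--Yau threefold with $\dim W\ge2$. The contractions $X'\to W$ of Calabi--Yau threefolds that are birational to $\varphi$ over $W$ form finitely many isomorphism classes over $W$.
\end{stmt}

\begin{stmt}{Proposition (4.2)}
Let $\varphi:X\to W$ be a $c_2$-contraction with $\dim W\ge2$. Then the automorphisms of $W$ that lift to $X$ form a subgroup of finite index in $\Aut(W)$.
\end{stmt}

\begin{proof}
An automorphism $\sigma$ lifts exactly when $\sigma\circ\varphi$ is isomorphic to $\varphi$ over $W$. So we must show that the contractions $\sigma\circ\varphi$, for $\sigma\in\Aut(W)$, form finitely many isomorphism classes over $W$. By (4.1), it suffices to show that they form finitely many birational classes over $W$.

If $\dim W=3$, there is only one such class. Let $\dim W=2$, and take $E$, $F$ and $U$ from (3.4). Over $\sigma(W^\circ)$, the fibration $\sigma\circ\varphi$ is the $E$-bundle associated with the $F$-torsor $U\to W^\circ\to\sigma(W^\circ)$. Removing finitely many points from a smooth surface does not change its fundamental group. This torsor is therefore given by a homomorphism $\pi_1(W_{\rm reg})\to F$. If two automorphisms give the same homomorphism, then their torsors, and hence their fibrations, are isomorphic over a common dense open subset of $W$. There are finitely many homomorphisms, because $\pi_1(W_{\rm reg})$ is finitely generated and $F$ is finite.
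\end{proof}

\begin{proof}[Proof of (0.2)]
Among the divisors defining $c_2$-contractions of $X$, choose $L_1,\dots,L_k$ whose numerical classes span the same vector space as all of them do. Their sum is semi-ample and defines a $c_2$-contraction $\varphi:X\to W$. A curve contracted by $\varphi$ is orthogonal to each $L_i$, so every $c_2$-contraction contracts it. By (0.4), every $c_2$-contraction has the form $\psi\circ\varphi$ for a contraction $\psi$ of $W$.

If $\dim W\le1$, there are at most two choices of $\psi$. Otherwise, by (3.3) and (2.1), the contractions $\psi$ form finitely many orbits under $\Aut(W)$. By (4.2) they also form finitely many orbits under the subgroup of automorphisms that lift to $X$. Two contractions $\psi$ in one such orbit give isomorphic contractions $\psi\circ\varphi$ of $X$. This proves the first assertion.

For the second, a general fibre $Y$ of an abelian fibration $X\to\mathbb P^1$ has trivial tangent and normal bundles. So $(c_2(X).Y)=0$, and the fibration is a $c_2$-contraction.
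\end{proof}

\end{document}
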